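\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\gamma}

\title{Finite $p$-groups with cyclic lower central factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a $2$-generator finite $p$-group in which the factors
$\g_i(P)/\g_{i+1}(P)$ are cyclic for all $i\geq 2$. Khukhro asked
(Kourovka Notebook, Problem~16.103) whether $P$ has a normal subgroup $N$
of class at most $2$ such that the rank of $P/N$ is bounded in terms
of~$p$. It is proved that the answer is negative for every prime $p$, and
remains negative if $N$ is only required to satisfy an arbitrary fixed
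non-trivial law. For groups of large class $c$ the least rank of $P/N$
with $N$ of class at most $2$ never exceeds $\lceil c/3\rceil$, and for
every $p$ there are groups in which it is at least $\lfloor c/3\rfloor$.
\end{abstract}

\section{Introduction}

By the theorem of Shepherd~\cite{sh} and Leedham-Green and
McKay~\cite{lm}, a finite $p$-group of maximal class contains a normal
subgroup of nilpotency class at most $2$ whose index is bounded in terms
of $p$. This theorem continues the work of Blackburn~\cite{bl} and
strengthens Alperin's bound~\cite{al} for the derived length of such
groups. It can also be read as a statement about an automorphism of order
$p$ with exactly $p$ fixed points. In this form it was extended by
McKay~\cite{mk} and Kiming~\cite{ki} to automorphisms of order $p^k$, with
the index depending on $p^k$.

Some theorems on automorphisms with few fixed points have analogues in
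which orders are replaced by ranks. (The \emph{rank} of a finite group is
the least $r$ such that every subgroup can be generated by $r$ elements.)
For example, Khukhro~\cite{kh} proved that if a finite nilpotent group
admits an automorphism of prime order $p$ whose centralizer has rank $r$,
then it has a normal subgroup of class bounded in terms of $p$ with
quotient of rank bounded in terms of $p$ and $r$. He asked whether the
Leedham-Green--McKay--Shepherd theorem also has such an analogue.
Throughout the paper, $\mathcal C_p$ denotes the class of $2$-generator
finite $p$-groups $P$ such that $\g_i(P)/\g_{i+1}(P)$ is cyclic for every
$i\geq 2$.

\medskip
\noindent\textbf{Problem} \cite[16.103]{kour}\textbf{.}
\emph{Does every $P\in\mathcal C_p$ contain a normal subgroup $N$ of class
at most $2$ such that the rank of $P/N$ is bounded in terms of $p$ only?}
\medskip

We show that there is no such analogue, whatever law is put in place of
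nilpotency of class~$2$.

\begin{theorem}\label{th1}
Let $p$ be a prime, $v$ a non-trivial group word, and $r$ a positive
integer. There is a group $P\in\mathcal C_p$ such that $P/N$ has rank at
least $r$ for every normal subgroup $N$ satisfying the law $v=1$. The
group $P$ can be chosen so that all the non-trivial factors
$\g_i(P)/\g_{i+1}(P)$, $i\geq 2$, have the same order.
\end{theorem}

The word $v$ may depend on $p$, so we obtain the following.

\begin{corollary}\label{cor}
Problem~{\rm 16.103} has a negative answer for every prime $p$. The answer
is still negative if $N$ is allowed to have nilpotency class, or derived
length, bounded by any function of~$p$.
\end{corollary}

For nilpotent and for soluble subgroups we determine the extremal rank of
$P/N$, as a function of the class of $P$, to within~$1$
(Theorem~\ref{th2}). We also show that the answer to the original question
is negative even when all the factors $\g_i(P)/\g_{i+1}(P)$, $i\geq 2$,
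have order at most $p$ (Theorem~\ref{th3}).

The closest earlier examples known to us are due to Panferov~\cite{pa}. He
used the Lie algebra with multiplication $[e_i,e_j]=(i-j)e_{i+j}$ to
construct nilpotent groups of arbitrarily large derived length with lower
central factors of minimal ranks. Reduction of this algebra modulo $p$
gives groups of maximal class only when the class is small compared with
$p$, since otherwise some of the products $[e_i,e_1]$ vanish. In
Problem~16.103 the prime is fixed, and this is the difficulty to be
overcome.

We start from the same Lie algebra, in the form of Jennings'
group~\cite{je} of integral power series under substitution, truncated at
class $c$. In it we take the subgroup $G$ generated by $t/(1-t)$ and
$t+qt^3$. If $q$ is sufficiently divisible, then each commutator involving
the second generator twice is a product of powers of longer commutators
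that involve it once. This makes the lower central factors of $G$ cyclic,
while $G$ still has finite index in the whole substitution group. The
required $p$-groups are quotients of $G$. Their normal subgroups need not
be close to terms of the lower central series, and we control them by
passing to a $p$-adic limit.

Theorems~\ref{th2} and~\ref{th3} are stated in \S\,2. The necessary facts
on substitution groups are collected in \S\,3. The group $G$ is
constructed in \S\,4, its normal subgroups are studied in \S\,5, and its
finite quotients are chosen in \S\,6. The three theorems are proved in
\S\,7.

\section{Refinements for nilpotent and soluble subgroups}

Let $P$ be a finite $p$-group, and let $k$ and $d$ be positive integers.
We denote by $\nu_k(P)$ the least rank of $P/N$ over all normal subgroups
$N$ of class at most $k$. Similarly, $\sigma_d(P)$ is the least rank of
$P/N$ over all normal subgroups $N$ of derived length at most $d$. Thus
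Problem~16.103 asks whether $\nu_2$ is bounded on~$\mathcal C_p$.

Upper bounds for these numbers are obtained by taking for $N$ a term of
the lower central series. The next theorem says that these obvious bounds
are essentially best possible for every prime.

\begin{theorem}\label{th2}
Let $p$ be a prime and $c\geq 6$ an integer. Let $k$ and $d$ run over the
positive integers such that $3(k+1)\leq c$ and $2^{d+2}\leq c+2$.

{\rm (a)} Every group $P\in\mathcal C_p$ of class $c$ satisfies
$$
\nu_k(P)\leq\Big\lceil\frac{c}{k+1}\Big\rceil,\qquad
\sigma_d(P)\leq\Big\lceil\frac{c+2}{2^d}\Big\rceil-1.
$$

{\rm (b)} There is a group $P\in\mathcal C_p$ of class $c$ such that, for
all these $k$ and $d$,
$$
\nu_k(P)\geq\Big\lfloor\frac{c}{k+1}\Big\rfloor,\qquad
\sigma_d(P)\geq\Big\lfloor\frac{c+2}{2^d}\Big\rfloor-1.
$$
\end{theorem}

\begin{corollary}
For every prime $p$ and every $r\geq 3$, the maximum of $\nu_2(P)$ over
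the groups $P\in\mathcal C_p$ of class $3r$ is exactly~$r$.
\end{corollary}

The cyclic factors in these examples have large order. If only nilpotent
subgroups are considered, then factors of order $p$ suffice.

\begin{theorem}\label{th3}
Let $p$ be a prime, $k$ a positive integer, and $r$ a power of $p$. There
is a group $P\in\mathcal C_p$ of class $c=(k+2)r$ such that
$|\g_i(P)/\g_{i+1}(P)|=p$ for $2\leq i\leq c$ and $\nu_k(P)\geq r$.
\end{theorem}

The groups constructed for Theorem~\ref{th3} are metabelian-by-cyclic, so
they do not give Corollary~\ref{cor} for soluble subgroups. We leave open
whether the derived length is bounded in terms of $p$ for those
$P\in\mathcal C_p$ in which all the factors $\g_i(P)/\g_{i+1}(P)$,
$i\geq2$, have order at most~$p$.

\section{Preliminaries}

We write $[g,h]=g^{-1}h^{-1}gh$, and longer commutators are left-normed.
For a word $v$ and a group $N$, the subgroup generated by the values of
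$v$ on $N$ is denoted by $v(N)$. The ring of $p$-adic integers is denoted
by $\Z_p$. The rank of a section of a finite group does not exceed the
rank of the group.

Let $R$ be a commutative ring with $1$. The power series
$$
g=t+a_1t^2+a_2t^3+\cdots,\qquad a_i=a_i(g)\in R,
$$
form a group $S(R)$ under substitution, $(gh)(t)=g(h(t))$; see~\cite{je}.
The coefficients of $gh$ and of $g^{-1}$ are polynomials over $\Z$,
independent of $R$, in the coefficients of $g$ and $h$. Hence a ring
homomorphism induces a homomorphism of the corresponding groups. The
series with $a_1=\dots=a_{i-1}=0$ form a normal subgroup $S_i(R)$, and
$a_i$ is a homomorphism of $S_i(R)$ onto the additive group of $R$ with
kernel $S_{i+1}(R)$. An element $g$ of $S_i(R)\setminus S_{i+1}(R)$ is
said to have \emph{depth} $i$ and \emph{leading coefficient} $a_i(g)$.

The following formula is well known.

\begin{lemma}\label{l-comm}
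If $g\in S_i(R)$ and $h\in S_j(R)$, then $[g,h]\in S_{i+j}(R)$ and
$$a_{i+j}([g,h])=(i-j)\,a_i(g)\,a_j(h).$$
\end{lemma}

\begin{proof}
Write $g=t+u$ and $h=t+w$. Modulo $t^{i+j+2}$ we have
\begin{align*}
g(h(t))-h(g(t))&=\big(u(t+w)-u(t)\big)-\big(w(t+u)-w(t)\big)\\
&\equiv u'w-w'u\equiv (i-j)\,a_i(g)\,a_j(h)\,t^{i+j+1}.
\end{align*}
Put $f=hg$ and $z=[g,h]$. The left-hand side is $f(z(t))-f(t)$, which is
the product of $z(t)-t$ and a power series with constant term~$1$.
\end{proof}

In particular, let $R=\Z$ or $\Z_p$. Then the commutator of two elements
of different depths $i$ and $j$ has depth exactly $i+j$.

For a given integer $c\geq 2$ we put
$$
W(R)=S(R)/S_{c+2}(R)
$$
and denote by $W_i(R)$ the image of $S_i(R)$. The number $c$ is suppressed
in the notation. An element of $W(R)$ is determined by its coefficients
$a_1,\dots,a_{c+1}$, and the depth of a non-trivial element is one of
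$1,\dots,c+1$. With the coefficientwise topology, $W(\Z_p)$ is a pro-$p$
group containing $W(\Z)$.

For a positive integer $m$ let $C_R(m)$ be the kernel of the homomorphism
$W(R)\to W(R/mR)$. We omit the ring when it is $\Z$ and write simply $W$,
$W_i$ and~$C(m)$.

\begin{lemma}\label{l-cong}
Let $R=\Z$ or $\Z_p$, and let $b$ be a positive divisor of $m$. The map
$$
g\mapsto \big(a_1(g)/m,\dots,a_{c+1}(g)/m\big) \bmod b
$$
is a homomorphism of $C_R(m)$ onto $(R/bR)^{c+1}$ with kernel $C_R(mb)$.
Consequently, $[C_R(m),C_R(m)]\leq C_R(m^2)$, and $g^b\in C_R(mb)$ for all
$g\in C_R(m)$.
\end{lemma}

\begin{proof}
If $g=t+mu$ and $h=t+mw$, then
$$
g(h(t))=t+mw+mu(t+mw)\equiv t+m(u+w)\pmod{m^2}.
$$
All the assertions follow.
\end{proof}

We shall need to know that certain laws fail in $W_r$. For general laws we
use the theorem of Leedham-Green and Weiss that \emph{every finite
$p$-group embeds in the Nottingham group $S(\F_p)$}; see
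Camina~\cite{ca}.

\begin{lemma}\label{l-laws}
Let $r$, $k$ and $d$ be positive integers.

{\rm (a)} If $(k+1)r\leq c$, then the class of $W_r$ is greater than $k$.

{\rm (b)} If $2^d(r+1)\leq c+2$, then the derived length of $W_r$ is
greater than~$d$.

{\rm (c)} If $v$ is a non-trivial word, then $v(W_r)\ne 1$ for all
sufficiently large~$c$.
\end{lemma}

\begin{proof}
(a) Let $g$ have depth $r$ and $h$ depth $r+1$. By Lemma~\ref{l-comm} the
commutator $[h,g,\dots,g]$, with $g$ repeated $k$ times, has depth
$(k+1)r+1\leq c+1$. Hence it is non-trivial.

(b) Suppose that a subgroup of $S(\Z)$ contains an element $g_i$ of depth
$i$ for each $i\geq j$. The commutators $[g_i,g_j]$, $i>j$, show that its
derived subgroup contains elements of all depths at least $2j+1$. By
induction, the $d$th derived subgroup of $S_r(\Z)$ contains an element of
depth $2^d(r+1)-1\leq c+1$. Its image in $W_r$ is non-trivial.

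(c) The subgroups $S_{c+2}(\Z)$ form a descending chain with trivial
intersection, so it suffices to show that $v(S_r(\Z))\neq1$. Suppose the
contrary. Substitute for the variables of $v$ simple commutators of weight
$r$ in pairwise disjoint sets of variables. These commutators freely
generate a free group, so the resulting word $v^*$ is non-trivial. Since
$\g_r(S(\Z))\leq S_r(\Z)$, the law $v^*=1$ holds in $S(\Z)$. It then holds
in the homomorphic image $S(\F_p)$, and hence in all finite $p$-groups.
This is impossible, because free groups are residually finite $p$-groups.
\end{proof}

\section{Construction of the torsion-free group}

In \S\S\,4--6 we fix a prime $p$ and an integer $c\geq 2$. We set
$$
q=2p\cdot 1!\,2!\cdots(c-1)!
$$
and define $G=\langle x,y\rangle\leq W$, where
$$
x=\frac{t}{1-t}=t+t^2+t^3+\cdots,\qquad y=t+qt^3 .
$$
Note that $x^m=t/(1-mt)$, so that $x^m\in C(m)$ and $a_1(x^m)=m$.

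Let $y_1=y$ and $y_{i+1}=[y_i,x]$. Since $C(q)$ is normal in $W$,
Lemma~\ref{l-comm} gives by induction
\begin{equation}\label{f-y}
y_i\in C(q)\cap W_{i+1},\qquad a_{i+1}(y_i)=q\,(i-1)!
\qquad (1\leq i\leq c),
\end{equation}
and $y_{c+1}=1$. For $1\leq i\leq c+1$ we put
$$
H_i=\langle y_i,y_{i+1},\dots,y_c\rangle,\qquad
E_i=\langle y_i^{2p},y_{i+1}^{2p},\dots,y_c^{2p}\rangle .
$$
Thus $E_i\leq H_i\leq C(q)\cap W_{i+1}$ and $H_{c+1}=1$.

The next lemma is the reason for the choice of $q$.

\begin{lemma}\label{l-absorb}
We have $C(q^2)\cap W_{i+1}\leq E_i$ for $1\leq i\leq c+1$. Furthermore,
$C(q^2)\leq G$.
\end{lemma}

\begin{proof}
Define $b_{c+1}=2p$ and $b_i=(i-1)!\,b_{i+1}$ for $i=c,\dots,1$. Then
$b_1=q$, so each $b_i$ divides $q$, and each $b_i$ is divisible by $2p$.
For the first assertion it is therefore enough to prove that
\begin{equation}\label{f-abs}
C(qb_i)\cap W_{i+1}\leq E_i .
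\end{equation}
We use descending induction on $i$. For $i=c+1$ both sides are trivial.

Let $i\leq c$ and $g\in C(qb_i)\cap W_{i+1}$. For some integer $n$ we have
$$
a_{i+1}(g)=qb_in=q\,(i-1)!\cdot b_{i+1}n .
$$
By \eqref{f-y} the element $h=y_i^{-b_{i+1}n}g$ belongs to $W_{i+2}$.
Since $y_i\in C(q)$ and $b_{i+1}$ divides $q$, Lemma~\ref{l-cong} shows
that $y_i^{b_{i+1}}\in C(qb_{i+1})$. Also $g\in C(qb_i)\leq C(qb_{i+1})$.
Hence $h\in C(qb_{i+1})\cap W_{i+2}$, and $h\in E_{i+1}$ by the induction
hypothesis. As $2p$ divides $b_{i+1}$, we get
$g=y_i^{b_{i+1}n}h\in E_i$. This proves~\eqref{f-abs}.

Now let $g\in C(q^2)$ and $m=a_1(g)$. Then $q^2$ divides $m$, so
$x^{-m}g\in C(q^2)\cap W_2\leq E_1$. Hence $g\in G$.
\end{proof}

\begin{proposition}\label{p-G}
For $1\leq i\leq c$ the subgroup $H_i$ is normal in $G$, and
$$H_i=\langle y_i\rangle H_{i+1},\qquad [H_i,G]\leq H_{i+1}.$$
Moreover, $G=H_1\rtimes\langle x\rangle$ and $\g_i(G)=H_i$ for
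$2\leq i\leq c+1$.
\end{proposition}

\begin{proof}
We argue by descending induction on $i$, assuming that $H_{i+1}$ is normal
in $G$. By definition, $[y_i,x]=y_{i+1}\in H_{i+1}$. Both $y_i$ and $y$
belong to $C(q)$, so Lemmas~\ref{l-comm}, \ref{l-cong} and~\ref{l-absorb}
give
$$
[y_i,y]\in C(q^2)\cap W_{i+2}\leq H_{i+1}.
$$
Thus $y_i$ is central in $G$ modulo $H_{i+1}$. It follows that
$H_i=\langle y_i\rangle H_{i+1}$ is normal in $G$ and that
$[H_i,G]\leq H_{i+1}$.

We have $G=H_1\langle x\rangle$. The product is semidirect, because
$H_1\leq W_2$ and the non-trivial powers of $x$ have depth~$1$. The group
$G/H_2$ is generated by the image of $x$ and the central image of $y$, so
it is abelian. Hence $\g_i(G)\leq H_i$ for $i\geq 2$. The reverse
inclusion holds because $y_j\in\g_j(G)$ for all~$j$.
\end{proof}

\noindent\textbf{Remark.} The same lemmas show that
$[y_i,y_j]\in C(q^2)\cap W_{i+j+2}\leq\g_{i+j+1}(G)$. Hence the images of
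the $y_i$ commute in the associated Lie ring of $G$, and this ring is
metabelian for every $c$. The failure of laws established below is
therefore not visible in the associated Lie ring.

\section{Properties of normal subgroups}

In this section $r$ is an integer with $3\leq r\leq c+1$, and
$v=v(\xi_1,\dots,\xi_s)$ is a word such that $v(W_r)\neq1$.

\begin{lemma}\label{l-closure}
Let $z\in W(\Z_p)$ be a non-trivial element of depth at most $r$. Then the
subgroup $D$ generated by the conjugates $z^g$, $g\in G$, does not satisfy
the law $v=1$.
\end{lemma}

\begin{proof}
The subgroup $D$ is normalized by $G$. It contains an element of depth $j$
for some $j$ with $2\leq j\leq r$. Indeed, if $z$ has depth $1$, then
$[z,y]$ has depth $3\leq r$, and otherwise we can take $z$ itself.
Commuting this element repeatedly with $x$, which has depth~$1$, we obtain
by Lemma~\ref{l-comm} elements of $D$ of all the depths
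$j,j+1,\dots,c+1$.

Let $T$ be the closure of $D\cap W_r(\Z_p)$. For $r\leq i\leq c+1$ the
image of $T\cap W_i(\Z_p)$ in $W_i(\Z_p)/W_{i+1}(\Z_p)\cong\Z_p$ is a
non-zero closed subgroup, so it has finite index. Hence $T$ has finite
index in $W_r(\Z_p)$. Being closed, it is open in $W_r(\Z_p)$. Thus for
some $n$ it contains every element of $W_r(\Z_p)$ whose coefficients
$a_r,\dots,a_{c+1}$ lie in $p^n\Z_p$.

Suppose that $v(D)=1$. Then $v(T)=1$ by continuity. For
$h_1,\dots,h_s\in W_r(\Z_p)$, each coefficient $a_l(v(h_1,\dots,h_s))$ is
a polynomial in the coefficients $a_i(h_j)$, where $r\leq i\leq c+1$ and
$1\leq j\leq s$. These polynomials vanish whenever all their arguments
belong to the infinite set $p^n\Z_p$, so they are zero. Therefore
$v(W_r)=1$, contrary to the assumption.
\end{proof}

We now make this uniform in $z$. Let $p^a$ be the highest power of $p$
dividing $q^2$, and put
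$$
U=\{g\in W\mid a_1(g)\equiv\dots\equiv a_r(g)\equiv0\pmod{p^{a+1}}\}.
$$
This is a normal subgroup of $W$, being the inverse image of
$W_{r+1}(\Z/p^{a+1}\Z)$.

\begin{proposition}\label{p-rank}
There is a positive integer $e_0$ with the following property. If $N$ is a
normal subgroup of $G$ and $v(N)\leq C(p^{e_0})$, then $N\leq U$.
Consequently, $G/N$ has an elementary abelian section of order~$p^r$.
\end{proposition}

\begin{proof}
Suppose that there is no such integer. Then for every $e\geq 1$ there are
a normal subgroup $N_e$ of $G$ with $v(N_e)\leq C(p^e)$ and an element
$z_e\in N_e\setminus U$. Since $W(\Z_p)$ is compact, a subsequence of the
$z_e$ converges to some $z\in W(\Z_p)$. Its terms are eventually congruent
to $z$ modulo $p^{a+1}$. Hence one of the coefficients
$a_1(z),\dots,a_r(z)$ is non-zero, that is, $z$ is a non-trivial element
of depth at most~$r$.

By Lemma~\ref{l-closure} there are expressions
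$$
h_j(\xi)=\prod_{l=1}^{n_j}g_{jl}^{-1}\,\xi^{\varepsilon_{jl}}\,g_{jl},
\qquad g_{jl}\in G,\quad \varepsilon_{jl}=\pm1\qquad (1\leq j\leq s),
$$
such that the continuous map $F(\xi)=v(h_1(\xi),\dots,h_s(\xi))$ of
$W(\Z_p)$ into itself satisfies $F(z)\neq1$. On the other hand,
$h_j(z_e)\in N_e$ for all $j$, and so $F(z_e)\in C(p^e)$. Passing to the
limit along the subsequence, we obtain $F(z)=1$, a contradiction.

Finally, if $N\leq U$, then $G/N$ maps onto $GU/U$. By
Lemma~\ref{l-absorb} the latter group contains
$C(q^2)U/U\cong C(q^2)/(C(q^2)\cap U)$. Since $p$ divides $q$,
Lemma~\ref{l-cong} shows that
$$
g\mapsto\big(a_1(g)/q^2,\dots,a_r(g)/q^2\big)\bmod p
$$
is a homomorphism of $C(q^2)$ onto $(\Z/p\Z)^r$. Its kernel is
$C(q^2)\cap U$.
\end{proof}

\section{Choice of the finite quotients}

By Propositions~\ref{p-G} and~\ref{p-rank} and Lemma~\ref{l-laws}(a), the
images of $G$ in the groups $W(\Z/p^e\Z)$, with $c$ and then $e$ large,
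already answer Problem~16.103. To make all the cyclic factors of the same
order we take slightly larger quotients.

Recall that a pro-$p$ group $M$ is \emph{powerful} if $[M,M]$ is contained
in the closure of $M^p$ for odd $p$, or in the closure of $M^4$ for $p=2$.
\emph{In a finitely generated powerful pro-$p$ group, the set of $p^e$th
powers is an open subgroup for every $e\geq1$}; see
\cite[Theorem~3.6]{ddms}.

\begin{proposition}\label{p-quot}
For every $e\geq1$ there is a normal subgroup $K_e$ of $G$, contained in
$C(p^e)$, such that $P_e=G/K_e$ is a finite $p$-group of class $c$ and
$\g_i(P_e)/\g_{i+1}(P_e)$ is cyclic of order $p^e$ for $2\leq i\leq c$.
\end{proposition}

\begin{proof}
Let $M$ be the closure of $H_1$ in $W(\Z_p)$. By Lemmas~\ref{l-cong}
and~\ref{l-absorb},
$$
[H_1,H_1]\leq C(q^2)\cap W_2\leq E_1\leq H_1^{2p}.
$$
Hence $M$ is a finitely generated powerful pro-$p$ group. Thus
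$L=\{g^{p^e}\mid g\in M\}$ is an open normal subgroup of $M$, and
$M=H_1L$. Both $M$ and $L$ are normalized by $x$. By
Proposition~\ref{p-G} the element $x$ centralizes the factors of the
series $H_iL/L$ of the finite $p$-group $M/L$. It therefore induces on
$M/L$ an automorphism of order dividing $p^f$ for some $f\geq e$.

Put $K_e=(H_1\cap L)\langle x^{p^f}\rangle$. Since
$G=H_1\rtimes\langle x\rangle$, this subgroup is normal in $G$, and
$P_e=G/K_e$ is a semidirect product of $M/L$ by a cyclic group of order
$p^f$. We have $M\leq C_{\Z_p}(p)$, so repeated application of
Lemma~\ref{l-cong} gives $L\leq C_{\Z_p}(p^{e+1})$. Together with
$x^{p^f}\in C(p^f)$ this shows that $K_e\leq C(p^e)$.

By Proposition~\ref{p-G} we have $\g_i(P_e)=H_iL/L$ for
$2\leq i\leq c+1$. In particular, $\g_{c+1}(P_e)=1$, and for
$2\leq i\leq c$ the factor $\g_i(P_e)/\g_{i+1}(P_e)$ is generated by the
image of $y_i$. Its order divides $p^e$, because $y_i^{p^e}\in L$.

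It remains to show that $p^e$ divides every non-zero integer $n$ such that
$y_i^n\in LH_{i+1}$. Write $y_i^n=g^{p^e}h$ with $g\in M$ and
$h\in H_{i+1}$. By \eqref{f-y} the element $g^{p^e}=y_i^nh^{-1}$ has depth
$i+1$ and leading coefficient $nq\,(i-1)!$. We can also write
$$
g=y_1^{\alpha_1}\cdots y_c^{\alpha_c},\qquad \alpha_j\in\Z_p,
$$
since the set of such products is compact and contains $H_1$. Let $j$ be
the least index with $\alpha_j\ne0$. Then $g^{p^e}$ has depth $j+1$ and
leading coefficient $p^e\alpha_jq\,(j-1)!$. Hence $j=i$ and
$n=p^e\alpha_i$, as required.
\end{proof}

\section{Completion of the proofs}

We first combine the results of \S\S\,5 and~6.

\begin{proposition}\label{p-main}
Suppose that $3\leq r\leq c+1$ and $v(W_r)\neq1$. Then for all
sufficiently large $e$ the quotient of $P_e$ by any normal subgroup
satisfying the law $v=1$ has rank at least~$r$.
\end{proposition}

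\begin{proof}
Let $e\geq e_0$, where $e_0$ is given by Proposition~\ref{p-rank}. If a
normal subgroup $N/K_e$ of $P_e$ satisfies the law, then
$v(N)\leq K_e\leq C(p^{e_0})$. Hence $G/N$ has an elementary abelian
section of order~$p^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We may assume that $r\geq3$. By Lemma~\ref{l-laws}(c) there is $c\geq r$
such that $v(W_r)\neq1$. By Propositions~\ref{p-quot} and~\ref{p-main},
the group $P=P_e$ has all the required properties when $e$ is sufficiently
large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(a) Write $\g_i=\g_i(P)$, and let $i\geq2$. The group $P/\g_i$ has a
normal series with $i$ cyclic factors, two of which come from $P/\g_2$.
Hence its rank is at most $i$. Since $\g_i/\g_{i+1}$ is cyclic, we have
$[\g_i,\g_i]=[\g_i,\g_{i+1}]\leq\g_{2i+1}$. Induction on $k$ and on $d$
now gives
$$
\g_{k+1}(\g_i)\leq\g_{(k+1)i+1},\qquad
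\g_i^{(d)}\leq\g_{2^d(i+1)-1},
$$
where $\g_i^{(d)}$ is the $d$th derived subgroup. The first subgroup is
trivial for $i=\lceil c/(k+1)\rceil$, and the second for
$i=\lceil (c+2)/2^d\rceil-1$. Both values of $i$ are at least~$3$.

(b) The number $r=\lfloor c/(k+1)\rfloor$ satisfies $r\geq 3$ and
$(k+1)r\leq c$. By Lemma~\ref{l-laws}(a) and Proposition~\ref{p-main} we
have $\nu_k(P_e)\geq r$ for all sufficiently large $e$. In the same way,
$r=\lfloor (c+2)/2^d\rfloor-1$ satisfies $r\geq3$ and
$2^d(r+1)\leq c+2$. By Lemma~\ref{l-laws}(b) and
Proposition~\ref{p-main} we have $\sigma_d(P_e)\geq r$ for all
sufficiently large $e$. There are only finitely many values of $k$ and
$d$, so one value of $e$ serves for all of them. By
Proposition~\ref{p-quot} the group $P_e$ belongs to $\mathcal C_p$ and has
class~$c$.
\end{proof}

The proof of Theorem~\ref{th3} does not use substitution groups. It uses
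the twisted cyclic shift of a direct power. This device is familiar from
the theory of uniserial actions~\cite{lmbook}, and its counterpart for Lie
algebras is the inflation of Caranti, Mattarei and Newman~\cite{cmn}. We
begin with a standard observation.

\begin{lemma}\label{l-uni}
Let $M$ be a group of order $p^n$, $n\geq2$, and let $\varphi$ be an
automorphism of $M$ of $p$-power order with $|C_M(\varphi)|=p$. Then
$P=M\rtimes\langle\varphi\rangle$ is a $2$-generator group of class $n$,
and $|\g_i(P)/\g_{i+1}(P)|=p$ for $2\leq i\leq n$.
\end{lemma}

\begin{proof}
The element $\varphi$ has $|M|/p$ conjugates under $M$. If $K\leq M$ is
normal in $P$, then these conjugates lie in at least $|M/K|/p$ cosets of
$K$. Hence $|C_{M/K}(\varphi)|\leq p$.

Choose normal subgroups $M=M_0>M_1>\dots>M_n=1$ of $P$ with factors of
order $p$. Then $[M_i,P]\leq M_{i+1}$. For $i\leq n-2$ the group
$M_i/M_{i+2}$ has order $p^2$, so it is not centralized by $\varphi$.
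Therefore $[M_i,P]M_{i+2}=M_{i+1}$, and descending induction gives
$[M_i,P]=M_{i+1}$ for all $i<n$. Since $P/M$ is cyclic, we have
$\g_2(P)=[M,P]=M_1$. Hence $\g_{i+1}(P)=M_i$ for $1\leq i\leq n$. Finally,
$P/M_1$ is generated by two elements, and therefore so is~$P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\zeta$ be a primitive $p$th root of unity and $\pi=\zeta-1$. Let $A$
be the additive group of $\Z[\zeta]/(\pi^{k+2})$, which has order
$p^{k+2}$. Let $s$ be the automorphism of $A$, of order $p$, given by
multiplication by $\zeta$, and put $X=A\rtimes\langle s\rangle$. Denote by
$u\in A$ the residue class of $1$. The quotient $X/\pi A$ is elementary
abelian of order $p^2$, generated by the images of $u$ and $s$. Hence
$B=\langle us\rangle\,\pi A$ is a normal subgroup of index $p$ in $X$ that
does not contain $s$.

The group $B$ has order $p^{k+2}$. The element $us$ acts on $\pi A$ as
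multiplication by $\zeta$, so $\g_{k+1}(B)$ contains the non-trivial
subgroup $\pi^{k+1}A$. Thus the class of $B$ is greater than $k$. The
centralizer $C_X(s)=\pi^{k+1}A\times\langle s\rangle$ has order $p^2$ and
is not contained in $B$. Therefore $|C_B(s)|=p$.

Let $M=B\times\dots\times B$, with $r$ factors, and define an automorphism
$\varphi$ of $M$ by
$$
(b_1,b_2,\dots,b_r)^\varphi=(b_r^{\,s},b_1,\dots,b_{r-1}).
$$
Then $\varphi^r$ acts as $s$ on each factor. As $r$ is a power of $p$, the
order of $\varphi$ is a power of $p$. The fixed points of $\varphi$ are
the tuples $(b,\dots,b)$ with $b\in C_B(s)$, and there are $p$ of them. By
Lemma~\ref{l-uni} the group $P=M\rtimes\langle\varphi\rangle$ belongs to
$\mathcal C_p$, has class $(k+2)r$, and has lower central factors of the
required orders.

Let $N$ be a normal subgroup of $P$ of class at most $k$. The projection
$N_j$ of $N\cap M$ onto the $j$th factor is a normal subgroup of $B$ of
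class at most $k$, so $N_j\neq B$. Hence the subgroup
$MN/N\cong M/(N\cap M)$ of $P/N$ maps onto
$B/N_1\times\dots\times B/N_r$. This is a direct product of $r$
non-trivial $p$-groups, so the rank of $P/N$ is at least~$r$.
\end{proof}

\end{document}
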